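\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Zero-Range Limit of the $N$-Body Problem at Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ quantum particles in $\R^3$, with arbitrary masses and statistics and with zero-range pair interactions of infinite scattering length. When a subsystem shows the Efimov effect, a lower bounded Hamiltonian is obtained by adding repulsive many-body forces of range $\eps$.

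We remove this cutoff for every $N$. Assume that no subsystem lies exactly at the threshold of an Efimov effect. Then, as $\eps\to0$, the resolvent and the dynamics are asymptotically quasi-periodic in $\ln\eps$ in the weak operator topology. There are finitely many frequencies, namely the exponents of the Efimov channels, and the limit points are contraction semigroups parametrized by a torus.

If all Efimov channels are three-body channels, the limit depends on the cutoff only through the three-body parameters: no $k$-body parameter with $k\ge4$ appears. We verify these hypotheses for any number of bosons interacting with a sufficiently heavy impurity.
\end{abstract}

\section{Introduction}

Cold atoms near a Feshbach resonance are commonly described by zero-range interactions. The attraction of this description is that it should depend on very few parameters, however many atoms are present \cite{BH}. This paper gives conditions under which that is true for every number of particles.

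The formal Hamiltonian is
\begin{equation}
-\sum_{i=1}^N\frac1{2m_i}\Delta_{\mathbf x_i}+\sum_{\{i,j\}\in\mathcal P}g_{ij}\,\delta(\mathbf x_i-\mathbf x_j),
\end{equation}
where $\mathcal P$ is the set of interacting pairs. For two particles at unitarity, i.e., at infinite scattering length, the interaction stands for the boundary condition
\begin{equation}\label{bc}
\psi=\frac{\xi}{|\mathbf x_i-\mathbf x_j|}+o(1)\qquad\text{as }|\mathbf x_i-\mathbf x_j|\to0,
\end{equation}
which defines a nonnegative self-adjoint operator \cite{AGHH}. For three particles, \eqref{bc} does not always determine the Hamiltonian. For three bosons a further parameter is needed at the triple coincidence point. The resulting operators are unbounded from below and have a geometric sequence of eigenvalues, the Efimov trimers \cite{MF,E}. Correggi, Dell'Antonio, Finco, Michelangeli and Teta \cite{CDFMT2} showed that a three-body parameter can also occur in lower bounded Hamiltonians, for two fermions and a third particle in a window of masses. One is thus led to ask whether new parameters keep appearing as $N$ grows.

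The rigorous results that we know for $N\ge4$ concern lower bounded models. Stability has been proved for $N+1$ and $2+2$ fermions under conditions on the masses \cite{CDFMT1,MS1,MS2}. For bosons, lower bounded Hamiltonians have been built by adding a repulsion between three or more particles, for $N=3$ in \cite{BCFT} and for all $N$ in \cite{FT}. There the regularization is kept fixed.

In the physical literature the regularization is removed. For three bosons this produces a limit cycle, a periodic dependence on the logarithm of the cutoff \cite{BHK}. Numerical work indicates that the three-body parameter then also fixes the properties of four bosons \cite{PHM}, of clusters of up to fifteen bosons \cite{MPK}, and of bosons bound to an impurity \cite{YELP,SYPL}. Other computations find an independent four-body scale \cite{HYTDF,FG}. For fermions, genuine four- and five-body Efimov effects, with their own parameters, have been found numerically in narrow windows of masses \cite{CMP,BP}. We know of no theorem on the removal of the cutoff for general $N$ when subsystems show the Efimov effect.

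We prove such a theorem. To each subsystem we attach a finite number of \emph{channels}. These are scale-invariant zero-energy solutions which are regular, in a precise sense, where smaller groups of three or more particles meet. We assume that no channel is exactly at threshold. The channels then account for the whole dependence on the cutoff (Theorem \ref{thm1}). If only triples have channels, the three-body parameters determine the limit for every $N$ (Theorem \ref{thm2}). This is the case for bosons interacting with a heavy impurity (Theorem \ref{thm3}).

Two questions remain open. We do not verify the hypotheses on the channels for $N\ge4$ identical bosons. We also prove only that the limit dynamics is a contraction semigroup, not that it is unitary.

The main obstacle is that there is no lower bound uniform in the cutoff. A collision can create an arbitrarily deep trimer, and the fragments can then move arbitrarily fast. We avoid following these fragments by a complex dilation \cite{AC,BC}, which turns a repulsive cutoff into an absorbing one. The absorption controls the wave function at distance $\eps$ from the triple coincidence planes. An estimate proved by induction over subsystems carries this control to all distances, and a Wronskian identity then compares two cutoffs.

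Several tools are borrowed. The separation of variables is that of \cite{E,WC}. Complex three-body parameters are standard in the description of losses \cite{BH}, and their relation with dilations on the half-line is studied in \cite{DR}. The induction follows the pattern of elliptic theory on cones and edges \cite{K,Ma}. Cutoffs that are flat at the coincidence planes go back to \cite{G}.

Section 2 defines the model and states the results, and Section 3 contains the proofs. Two appendices treat the local properties of the quadratic form and a uniqueness lemma.

\section{Main Results}

We first define the quadratic form away from triple coincidences. We then introduce the channels and the regularized Hamiltonians, and state the results.

\subsection{Quadratic form}

We remove the center of mass and use the mass metric, so that the kinetic energy is $-\Delta$ on a Euclidean space $X$ of dimension $3N-3$. We regard $\mathcal P$ as a graph, which we take to be connected and invariant under permutations of identical particles. From now on ``pair'' means an element of $\mathcal P$.

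A \emph{cluster} is a connected set $C$ of particles, and a \emph{triple} is a cluster of three particles. Let $x^C$ be the orthogonal projection of $x$ on the internal coordinates of $C$, and $R_C=|x^C|$. For a pair $p$ we write $r_p=R_p$.

A \emph{decomposition} $a$ is a partition of the particles into clusters, and $b<a$ means that $b$ is strictly finer. Let $X^a$ be the space of the internal coordinates of the clusters of $a$, and $n_a=\dim X^a$. On $X^a$ only the pairs and clusters contained in a cluster of $a$ are taken into account. Functions on $X^a$ have the prescribed Bose or Fermi symmetry under those permutations of identical particles which preserve each cluster of $a$. The full system is the decomposition with a single cluster.

We call $a$ \emph{singular} if it contains a triple. For such $a$ we set
\[
R=|x|,\qquad d(x)=\min_{T\text{ triple}}R_T\le R,\qquad \Omega=\{x\in X^a: d(x)>0\}.
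\]
Two overlapping pairs form a triple. Hence there is $c_0>0$ such that the pairs with $r_p<c_0d$ are mutually disjoint.

The pairing $\langle\phi,\psi\rangle=\int\phi\psi$ and the forms below are \emph{bilinear}, and $q[\psi]=q(\bar\psi,\psi)$. Gradients are taken off the planes $\{r_p=0\}$. For a set $\pi$ of disjoint pairs put
\begin{equation}\label{qpi}
w_\pi=\prod_{p\in\pi}\frac1{r_p},\qquad q_\pi(\phi,\psi)=\int w_\pi^2\,\nabla\frac{\phi}{w_\pi}\cdot\nabla\frac{\psi}{w_\pi}.
\end{equation}
This is the form of independent pairs obeying \eqref{bc} \cite{AHS}. The local forms \eqref{qpi} glue to a single form $q$ on the space
\[
\E=\{\psi:\ D\psi\in L^2,\ \psi/d\in L^2\},\qquad D\psi:=\nabla\psi+\psi\sum_{p:\,r_p<c_0d}\nabla\ln r_p
\]
(see Lemma \ref{local}). For some constants $c,c_1,C>0$,
\begin{equation}\label{garding}
c\|D\psi\|^2-c_1\|\psi/d\|^2\le q[\psi]\le C\big(\|D\psi\|^2+\|\psi/d\|^2\big).
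\end{equation}
We write $H\psi=f$ if $q(\phi,\psi)=\langle\phi,f\rangle$ for all $\phi\in\E$ with compact support in $\Omega$. The \emph{minimal operator} $H_{\min}$ is the restriction of $H$ to the functions $\psi\in\E$ with compact support in $\Omega$ and $H\psi\in L^2$.

The form $q$ is homogeneous under dilations. Let $S$ be the unit sphere of $X^a$, and set $t=\ln R$ and $u=R^{n_a/2-1}\psi$, a function on $\R\times S$. A dot denotes $\partial_t$. Then
\begin{equation}\label{sep}
q[\psi]=\int_\R\big(\|\dot u\|_{L^2(S)}^2+q_S[u]\big)\,dt ,
\end{equation}
where $q_S$ is a form on the corresponding space $\E(S)$. We denote its action, in the same weak sense, by $\Lambda$. Off the planes, $\Lambda=-\Delta_S+(n_a/2-1)^2$. The equation $(H+\mu)\psi=f$ becomes
\begin{equation}\label{cyl}
-\ddot u+\mu e^{2t}u+\Lambda u=g,\qquad g=R^{n_a/2+1}f .
\end{equation}

\begin{definition}[Channels]
A \emph{channel} of a singular decomposition $a$ is a nonzero $e\in\E(S)$ with $\Lambda e=\lambda e$ and $\lambda\le0$. It is a \emph{threshold channel} if $\lambda=0$. It is an \emph{Efimov channel} with exponent $s>0$ if $\lambda=-s^2$.
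\end{definition}

For a single triple these are the usual channels. For instance, three identical bosons have one, with $s\simeq1.00624$. For a larger subsystem the requirement $e/d\in L^2(S)$ is essential. It excludes the oscillating Efimov behavior at every smaller cluster. A channel of a $k$-body cluster therefore describes a genuine $k$-body Efimov effect. Our standing assumption is
\begin{center}
{\bf (A)}\quad no singular decomposition has a threshold channel.
\end{center}

\subsection{Zero-range limit}

\begin{definition}[Regulators]
A \emph{regulator} is a family $v=(v_C)$, indexed by the clusters with at least three particles and invariant under permutations of identical particles. Each $v_C$ is holomorphic in a sector $|\arg r|<\eta_0$ and real for $r>0$. In this sector we require
\[
|v_C(r)|\le \frac{\mathrm{const}}{1+|r|},\qquad \Re v_C(r)\ge0,\qquad \Im v_C(r)\le0\ \text{ if }\arg r>0 .
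\]
For triples we also require $v_T(r)=v_T(0)+O(|r|)$ with $v_T(0)>c_1+2$.
\end{definition}

Examples are finite sums of functions $\gamma/(1+(r/\ell)^k)$ with $\gamma,\ell>0$ and $k\ge1$, the total strength being large for triples. For larger clusters $v_C=0$ is allowed. Let $H_\eps$ be the operator of the form
\begin{equation}\label{Heps}
q[\psi]+\sum_C\int\frac{v_C(R_C/\eps)}{R_C^2}\,|\psi|^2,\qquad \psi\in\E\cap L^2(X).
\end{equation}
By \eqref{garding} this form is closed and bounded from below. So $H_\eps$ is self-adjoint, with a lower bound of order $-\eps^{-2}$.

Let $\Sigma$ be the set of the exponents of all Efimov channels of all singular decompositions. Put $\omega(\eps)=(\eps^{is})_{s\in\Sigma}$, and let $\mathbb T$ be the closure of $\{\omega(\eps):\eps>0\}$. Let $U(\vartheta)\psi(x)=e^{\vartheta\dim X/2}\psi(e^\vartheta x)$ be the dilation group.

\begin{theorem}[Zero-range limit]\label{thm1}
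Let $N\ge3$, let the masses and statistics be arbitrary, and assume (A). Then $\Sigma$ is finite, so that $\mathbb T$ is a torus, or a point if $\Sigma=\emptyset$. For every regulator there are extensions $H_\omega$ of $H_{\min}$, $\omega\in\mathbb T$, with the following properties.
\begin{enumerate}
\item[(a)] $e^{-itH_\omega}$, $t\ge0$, is a strongly continuous contraction semigroup.
\item[(b)] If $\eps_n\to0$ and $\omega(\eps_n)\to\omega$, then, in the weak operator topology,
\[
(H_{\eps_n}-z)^{-1}\to(H_\omega-z)^{-1}\quad(\Im z>0),\qquad e^{-itH_{\eps_n}}\to e^{-itH_\omega}\quad(t\ge0).
\]
The second convergence is locally uniform in $t$.
\item[(c)] The resolvent of $H_\omega$ is weakly continuous in $\omega$, and
$U(\vartheta)H_\omega U(\vartheta)^{-1}=e^{-2\vartheta}H_{\omega\,\omega(e^{-\vartheta})}$.
\end{enumerate}
\end{theorem}

We next compare different regulators. Let $s$ be an exponent of a triple $T$. By \eqref{garding}, $s^2\le c_1$. Hence the equation
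\begin{equation}\label{ode3}
-\ddot y+\big(v_T(e^t)-s^2\big)y=0
\end{equation}
has, up to a factor, one solution that decays as $t\to-\infty$. We normalize it so that it is real and $y(t)=\cos(st+\varphi_{T,s})+o(1)$ as $t\to+\infty$. The numbers
\[
\varphi_{T,s}-s\ln\eps\pmod\pi
\]
are the \emph{three-body parameters} of $H_\eps$.

\begin{theorem}[Absence of further parameters]\label{thm2}
Assume (A), and assume that channels occur only for decompositions made of one triple and single particles. Consider any regulator and any sequence $\eps_n\to0$ along which the three-body parameters converge. Then the limits in Theorem \ref{thm1}(b) exist, and they depend only on the limits of the three-body parameters. In particular they do not depend on the forces $v_C$ with $|C|\ge4$.
\end{theorem}

\begin{theorem}[Bosons and a heavy impurity]\label{thm3}
Consider $N\ge2$ identical bosons of mass one, each interacting only with an impurity of mass $m$. There is $m_N$ such that, for $m>m_N$, the hypotheses of Theorem \ref{thm2} hold and $\Sigma$ consists of one exponent $s$. Thus $H_\eps$ converges, in the sense of Theorem \ref{thm1}(b), along every sequence $\eps_n=\eps_0e^{-n\pi/s}$. The limit depends on a single three-body parameter and is covariant under dilations by $e^{\pi/s}$.
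\end{theorem}

\begin{remark}[Fermionic systems]
Theorem \ref{thm1} covers $N+M$ fermions at every mass ratio satisfying (A), whether or not they are stable. For $2+1$ fermions, (A) excludes the critical mass $m^\star$ of \cite{CDFMT2} and its analogues for higher angular momenta. In the window $m^\star<m<m^{\star\star}$ of \cite{CDFMT2}, the lowest eigenvalue of $\Lambda$ lies in $(0,1)$ and is not a channel. The parameter $\beta$ of that paper is therefore not generated by the cutoffs considered here.
\end{remark}

\begin{remark}[Scope]
Regulators are repulsive. Theorem \ref{thm2} says nothing about attractive $k$-body forces tuned to a resonance. Moreover, the convergence of $e^{-itH_{\eps_n}}$ is strong exactly when $e^{-itH_\omega}$ is isometric. To prove this one would have to exclude, for instance, an infinite cascade of collisions in finite time producing ever deeper trimers. The theorems show that all transition amplitudes have a well-defined limit whether or not such a loss occurs.
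\end{remark}

\section{Proofs}

We assume (A) in Sections 3.1--3.4. The letters $\delta,\delta',\theta$ in sums and suprema run over $2^{\mathbb Z}$. Let $\one_\delta$ be the indicator of the layer $\{\delta/2<d\le\delta\}$, and put
\[
[\psi]_\delta=\|\one_\delta\,\psi/d\|,\qquad \{f\}_\delta=\|\one_\delta\,d\,f\|,\qquad K_\sigma(\delta,\delta')=\min\{1,(\delta/\delta')^\sigma\}.
\]
The same notation is used on $S$. Constants in $\lesssim$ depend on the system and the regulator, and never on $\eps$, $\delta$ or $\mu$.

A smooth function $\chi$ is called \emph{flat} if it has bounded first and second derivatives and $\nabla_{x^p}\chi=0$ on $\{r_p=0\}$ for every pair $p$. Lemma \ref{local} gives the commutator bound $|[H,\chi]\psi|\lesssim|D\psi|+|\psi|$ for flat $\chi$. It also gives the Caccioppoli inequality: if $(H+\mu)\psi=f$ and $\mu\ge0$, then
\begin{equation}\label{cacc}
\|\one_\delta D\psi\|+\sqrt\mu\,\|\one_\delta\psi\|\lesssim\sum_{\delta/2\le\delta'\le2\delta}\big([\psi]_{\delta'}+\{f\}_{\delta'}\big).
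\end{equation}
This inequality can be localized to annuli or balls, with a slightly larger set on the right.

We shall use the following local description. For $x_0\in X^a\setminus\{0\}$, let $b<a$ be the decomposition into the connected components of the graph $\{p:r_p(x_0)=0\}$. Write $x=(x^b,y)$ with $y\perp X^b$. If $b$ is not singular, then $d(x_0)>0$. If $b$ is singular, then near $x_0$ the function $d$ is that of $X^b$, and $H=H^b-\Delta_y$, where $H^b$ is the operator on $X^b$. A \emph{bump at $x_0$} is a product of smooth cutoffs in $|x^b|$ and $|y-y_0|$, equal to one near $x_0$ and with small support. Bumps are flat and preserve the symmetry required on $X^b$.

\subsection{Estimate near the triple coincidence planes}

The basic estimate does not involve the regulator. It bounds a function in one layer by the sources in all layers, with a gain for the sources that lie farther out.

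\begin{proposition}[Layer estimate]\label{layer}
Let $a$ be singular. Its channels span a finite-dimensional space. There is $\sigma\in(0,1/2]$ such that every normalized channel satisfies $[e]_\delta\lesssim\delta^\sigma$, and
\begin{equation}\label{star}
[\psi]_\delta\lesssim\sum_{\delta'}K_\sigma(\delta,\delta')\,\{f\}_{\delta'}
\end{equation}
for all $\mu\ge0$ and all $\psi\in\E$ of bounded support with $f=(H+\mu)\psi\in L^2_\loc(\Omega)$.
\end{proposition}

\begin{proof}
We use induction on $a$. Let $\sigma_0$ be the least of the exponents $\sigma$ of the singular $b<a$, or $\sigma_0=1/2$ if there are none. We may assume that the right side of \eqref{star} is finite. Then $df\in L^2$, and the weak equation extends to test functions in $\E$.

\medskip\noindent\emph{Step 1: annuli.} Let $\A_j=\{2^{j-1}<R\le2^j\}$ and $\A_j^*=\A_{j-1}\cup\A_j\cup\A_{j+1}$. We claim that
\begin{equation}\label{ann}
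[\one_{\A_j}\psi]_\delta\lesssim\sum_{\delta'}K_{\sigma_0}(\delta,\delta')\{\one_{\A_j^*}f\}_{\delta'}+\Big(\frac\delta{2^j}\Big)^{\sigma_0}\sup_{\delta'}\,[\one_{\A_j^*}\psi]_{\delta'} .
\end{equation}
Only the values of $\psi$ in $\A_j^*$ will be used. By scaling we take $j=0$. The claim is trivial unless $\delta$ is small, so it suffices to estimate $[\chi\psi]_\delta$ for finitely many bumps $\chi$ at points with $d=0$.

Take the Fourier transform of $\chi\psi$ in $y$, with dual variable $k$. Apply the induction hypothesis on $X^b$ with $\mu+|k|^2$ in place of $\mu$, and integrate over $k$ using Minkowski's inequality. This gives
\[
[\chi\psi]_\delta\lesssim\sum_{\delta'}K_{\sigma_0}(\delta,\delta')\big\{\chi f+[H,\chi]\psi\big\}_{\delta'} .
\]
By the commutator bound and \eqref{cacc}, $\{[H,\chi]\psi\}_{\delta'}$ is at most a constant times $\delta'$ times the right side of \eqref{cacc} localized to $\A_0^*$. Since $\sum_{\delta'\le2}K_{\sigma_0}(\delta,\delta')\delta'\lesssim\delta^{\sigma_0}$, the claim follows.

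\medskip\noindent\emph{Step 2: the sphere.} Let $\phi\in\E(S)$, $\tau\ge0$ and $h=(\Lambda+\tau^2)\phi$. Put $\|\phi\|_X=\sup_\theta[\phi]_\theta$ and $\|h\|_Y=\sum_\theta\{h\}_\theta$. Apply \eqref{ann} with $\mu=0$ to $u=e^{i\tau t}\phi$. We obtain, uniformly in $\tau$,
\begin{equation}\label{sph1}
[\phi]_\theta\lesssim\sum_{\theta'}K_{\sigma_0}(\theta,\theta')\{h\}_{\theta'}+\theta^{\sigma_0}\|\phi\|_X .
\end{equation}
The last term can be absorbed for $\theta$ below a small $\theta_0$. Hence
\begin{equation}\label{sph2}
\|\phi\|_X\lesssim\|h\|_Y+\|\one_{d>\theta_0}\phi\| .
\end{equation}
Since $\dot u=i\tau u$, inequality \eqref{cacc} gives $\tau\|\one_{d>\theta_0}\phi\|\lesssim\|\phi\|_X+\|h\|_Y$. Thus there is $\tau_0$ such that $\|\phi\|_X\lesssim\|h\|_Y$ for $\tau\ge\tau_0$.

It follows that all channels have $\lambda\ge-\tau_0^2$, and that normalized channels satisfy $[e]_\theta\lesssim\theta^{\sigma_0}$. By \eqref{cacc} and local compactness (Lemma \ref{local}), normalized channels form a precompact set in $L^2(S)$. Channels with different eigenvalues are orthogonal. So the channels span a finite-dimensional space, with a real orthonormal basis of channels $e_i$. By (A), $\Lambda e_i=-s_i^2e_i$ with $s_i>0$.

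We claim that
\begin{equation}\label{sph3}
\|\phi\|_X\lesssim\|(\Lambda+\tau^2)\phi\|_Y\qquad\text{for all }\tau\ge0\text{ and all }\phi\perp\{e_i\}.
\end{equation}
Otherwise there are such $\phi_n,\tau_n$ with $\|\phi_n\|_X=1$ and $\|h_n\|_Y\to0$. The $\tau_n$ are bounded. Along a subsequence, $\tau_n\to\tau$ and $\phi_n\to\phi$ in $L^2(S)$. By \eqref{sph2}, $\phi\ne0$. By \eqref{sph1}, $[\phi]_\theta\lesssim\theta^{\sigma_0}$. Since $(\Lambda+\tau^2)\phi=0$, \eqref{cacc} shows that $\phi\in\E(S)$. So $\phi$ is a channel orthogonal to all channels, a contradiction.

\medskip\noindent\emph{Step 3: the part orthogonal to the channels.} In \eqref{cyl} write
\[
u=u^\perp+\sum_i\xi_i(t)e_i,\qquad g=g^\perp+\sum_i\gamma_i(t)e_i .
\]
The operator $B=-\partial_t^2+\mu e^{2t}$ is self-adjoint and nonnegative on $L^2(\R)$, and
\[
(B+\Lambda)u^\perp=g^\perp,\qquad (B-s_i^2)\xi_i=\gamma_i .
\]
For an interval $J$ let
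\[
X_J(u)=\sup_\theta\Big(\int_J[u(t)]_\theta^2\,dt\Big)^{1/2},\qquad Y_J(g)=\sum_\theta\Big(\int_J\{g(t)\}_\theta^2\,dt\Big)^{1/2}.
\]
The bound on $[e_i]_\theta$ gives $Y_J(g^\perp)\lesssim Y_J(g)$.

Divide $\R$ into intervals $J$ of length $\ell\ge2$, and let $J^*$ be the union of $J$ with its two neighbors. Choose $\chi(t)$ equal to one on $J$, supported within distance $\ell/2$ of $J$, with $|\dot\chi|+|\ddot\chi|\lesssim1/\ell$. In a spectral representation of $B$, which acts on $t$ only, $B$ is multiplication by $\tau^2$. We apply \eqref{sph3} for almost every $\tau$ and use Minkowski's inequality. This yields
\[
X_\R(\chi u^\perp)\lesssim Y_\R\big(\chi g^\perp-2\dot\chi\dot u^\perp-\ddot\chi u^\perp\big).
\]
We estimate $\dot u^\perp$ by \eqref{cacc} and use $\sum_{\theta\le1}\theta<\infty$. With a constant independent of $\ell$,
\[
X_J(u^\perp)\lesssim Y_{J^*}(g)+\ell^{-1}X_{J^*}(u^\perp).
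\]
Take a bounded positive weight $k(t)$ with $|\partial_t\ln k|\le1/\ell$. Multiply by its value at the center of $J$, square, and sum over $J$. The sums involving $u^\perp$ are finite because $\psi\in\E$. We fix $\ell$ so large that the last term is absorbed, and we set $\sigma=\min\{\sigma_0/2,1/\ell\}$.

On an interval of fixed length, each layer of $d$ meets a bounded number of layers of $d/R$, and conversely. Let $\psi^\perp$ be the function on $X^a$ corresponding to $u^\perp$, and let $k_j=k(j\ln2)$. We have proved
\begin{equation}\label{perp}
\sum_jk_j^2\,\sup_\delta\,[\one_{\A_j}\psi^\perp]_\delta^2\lesssim\sum_jk_j^2\Big(\sum_\delta\{\one_{\A_j}f\}_\delta\Big)^2 .
\end{equation}

\medskip\noindent\emph{Step 4: the channel amplitudes.} We drop the index $i$. Let $I_j$ be the interval of $t$ corresponding to $\A_j$. The decay of $e$ gives
\begin{equation}\label{gam}
\|\gamma\|_{L^1(I_j)}\lesssim\sum_{\delta'\le2^j}(\delta'/2^j)^{\sigma_0}\{f\}_{\delta'} .
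\end{equation}
Define $t_0$ by $\mu e^{2t_0}=s^2+1$, with $t_0=\infty$ if $\mu=0$. Because $s>0$, the equation $(B-s^2)\xi=0$ has a fundamental system that is bounded on $(-\infty,t_0)$, uniformly in $\mu$. None of its nonzero solutions is square integrable there. Since $\xi\in H^1(\R)$, variation of constants gives $|\xi(t)|\lesssim\int_{-\infty}^t|\gamma|$ for $t\le t_0$.

For $t>t_0$ we have $-\partial_t^2|\xi|+|\xi|\le|\gamma|$. The maximum principle gives $|\xi(t)|\le|\xi(t_0)|+\int_{t_0}^\infty e^{-|t-t'|}|\gamma(t')|\,dt'$. In both cases $|\xi(t)|\lesssim\int\min\{1,e^{t-t'}\}|\gamma(t')|\,dt'$. Together with \eqref{gam} this shows that, for $2^j\ge\delta/2$,
\begin{equation}\label{amp}
\sup_{I_j}|\xi|\lesssim\sum_{\delta'}\min\{1,2^j/\delta'\}\{f\}_{\delta'}\lesssim(2^j/\delta)^\sigma\sum_{\delta'}K_\sigma(\delta,\delta')\{f\}_{\delta'} .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} Only annuli with $2^j\ge\delta$ meet the layer $\delta$. We take the $\ell^2$ norm of \eqref{ann} over these $j$. By Minkowski's inequality the first term is bounded by the right side of \eqref{star}.

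In the second term we insert $u=u^\perp+\sum\xi_ie_i$. The amplitudes are controlled by \eqref{amp}, since $\sigma<\sigma_0$. For $u^\perp$ we use \eqref{perp} with $k_j=\min\{1,(\delta/2^j)^\sigma\}$. Since $d\le R$, we have $k_j\le K_\sigma(\delta,\delta')$ whenever the layer $\delta'$ meets $\A_j$. Minkowski's inequality again gives the right side of \eqref{star}.
\end{proof}

From now on $\sigma$ is the least exponent over all singular $a$, and $\alpha=\sigma/2\le1/4$.

\subsection{Complex cutoff}

Fix $0<\eta<\min\{\eta_0,\pi/8\}$. On each $X^a$ put
\[
W_\eps=\sum_C\frac{v_C(e^{i\eta}R_C/\eps)}{R_C^2},\qquad L_\eps=H+W_\eps .
\]
Each $v_T$ is nonconstant, so $\Im v_T(re^{i\eta})<0$ by the maximum principle. Hence $\Re W_\eps\ge0\ge\Im W_\eps$ and, for some $c>0$ and every $K>1$,
\begin{equation}\label{W}
\begin{gathered}
d^2|W_\eps|\lesssim\min\{1,\eps/d\},\qquad d^2\Re W_\eps\ge c_1+2\quad\text{for }d\le c\eps,\\
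-d^2\Im W_\eps\ge c_K>0\quad\text{for }\eps/K\le d\le K\eps .
\end{gathered}
\end{equation}

\begin{lemma}[Uniform bounds]\label{unif}
Let $\eps\le1$ and $\mu\ge0$. Let $\psi\in\E\cap L^2$ be supported in $\{d\le5\}$, let $(L_\eps+\mu)\psi=f$, and put $F=\|d^{1-\alpha}f\|$. Then, for all $\delta$,
\[
[\psi]_\delta+\|\one_\delta D\psi\|+\sqrt\mu\,\|\one_\delta\psi\|\lesssim F,\qquad \{W_\eps\psi\}_\delta\lesssim\min\{\delta/\eps,\eps/\delta\}^\alpha F .
\]
\end{lemma}

\begin{proof}
Multiplying by a smooth cutoff in $R$ of radius tending to infinity, we may assume that $\psi$ has bounded support. Let $M_\psi=\sup_\delta[\psi]_\delta<\infty$. The imaginary part of the equation tested with $\bar\psi$ gives
\[
\int|\Im W_\eps||\psi|^2\le\|d^{\alpha-1}\psi\|\,F\lesssim M_\psi F .
\]
By \eqref{W}, $[\psi]_\delta\le C_K(M_\psi F)^{1/2}$ for $\eps/K\le\delta\le K\eps$.

Next let $h=\min\{n,(\eps/d)^\alpha\}\chi(d/\eps)$, where $\chi=1$ on $(0,c/2)$ and $\chi=0$ on $(c,\infty)$. We test the equation with $h^2\bar\psi$ and take the real part. By \eqref{garding}, \eqref{W} and \eqref{ims},
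\[
2\|h\psi/d\|^2\le\||\nabla h|\psi\|^2+\|h\psi/d\|\,\|h\,d\,f\| .
\]
Here $|\nabla h|\le\alpha h/d+C\eps^{-1}\one_{c\eps/2\le d\le c\eps}$ and $\|h\,d\,f\|\le F$. Letting $n\to\infty$ we find
\begin{equation}\label{core}
[\psi]_\delta\lesssim(\delta/\eps)^\alpha\big((M_\psi F)^{1/2}+F\big)\qquad(\delta\le\eps).
\end{equation}
For $\delta\ge K\eps$ we use $\{W_\eps\psi\}_\delta\lesssim(\eps/\delta)M_\psi$. Also $\sum_\delta\{f\}_\delta\lesssim F$. Apply \eqref{star} to $(H+\mu)\psi=f-W_\eps\psi$. This gives
\[
M_\psi\le C_K\big((M_\psi F)^{1/2}+F\big)+CK^{-1}M_\psi .
\]
Choosing $K$ large we get $M_\psi\lesssim F$. The other bounds follow from \eqref{core}, \eqref{W} and \eqref{cacc}.
\end{proof}

In particular, multiplying $\psi$ by a fixed flat function increases $F$ by at most a constant factor.

\subsection{Comparison of two cutoffs}

Consider two regulators $v,v'$, with a common $\eta$, and two sequences $\eps_n,\eps_n'\to0$. We call them \emph{matched} in either of the following cases:
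\begin{enumerate}
\item[(i)] $v=v'$, and $(\eps_n/\eps_n')^{is}\to1$ for every $s\in\Sigma$;
\item[(ii)] the hypotheses of Theorem \ref{thm2} hold, and the differences of the corresponding three-body parameters tend to $0$ modulo $\pi$.
\end{enumerate}
We write $W_n,W_n',L_n,L_n'$ for the associated potentials and operators, and
\[
\mathcal D_n(\psi,\psi')=\int(W_n-W_n')\,\psi\psi' .
\]
If $(L_n+\mu)\psi=f$ and $(L_n'+\mu)\psi'=f'$, then $\mathcal D_n(\psi,\psi')=\langle\psi',f\rangle-\langle\psi,f'\rangle$.

\begin{proposition}[Comparison]\label{comp}
For matched sequences and every singular $a$,
\[
|\mathcal D_n(\psi,\psi')|\le o(1)\,\|d^{1-\alpha}(L_n+\mu)\psi\|\,\|d^{1-\alpha}(L_n'+\mu)\psi'\|\qquad(n\to\infty),
\]
uniformly in $\mu\ge0$ and in $\psi,\psi'\in\E$ supported in $\{R\le1\}$.
\end{proposition}

By scaling, the same holds for supports in any fixed ball.

\begin{proof}
We use induction on $a$. Let $\psi,\psi',\mu$ depend on $n$, with both norms on the right at most one. Lemma \ref{unif} gives $[\psi]_\delta\lesssim\min\{1,(\sqrt\mu\,\delta)^{-1}\}$. Hence $\|d^{\alpha-1}\psi\|\lesssim\mu^{-\alpha/2}$, and likewise for $\psi'$. So $|\mathcal D_n|\lesssim\mu^{-\alpha/2}$, which settles large $\mu$. For bounded $\mu$ we move $\mu\psi$ and $\mu\psi'$ into the sources. Thus we may take $\mu=0$.

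Fix a large $M$. Let $\chi(t)$ be smooth and nonincreasing, equal to $1$ for $t\le-2M$ and to $0$ for $t\ge-M$, with $|\dot\chi|\le2/M$.

\medskip\noindent\emph{Step 1: away from the origin.} We show that $\mathcal D_n((1-\chi)\psi,\psi')\to0$. Cover the shell $\{e^{-2M}\le R\le1\}$ by a finite family of bumps, invariant under the permutation group of $X^a$, and divide each bump by the sum of all of them. This writes $1-\chi$, on the support of $\psi$, as a finite sum of flat functions $\chi_l$. Each $\chi_l$ is supported near one point and preserves the symmetry of the corresponding $X^b$.

If $b$ is not singular, $W_n$ and $W_n'$ tend to zero uniformly on the support of $\chi_l$. If $b$ is singular, they differ there from the potentials of $X^b$ by terms that tend to zero uniformly. In that case we also multiply $\psi'$ by a bump equal to one on the support of $\chi_l$, and we take the Fourier transform in $y$. The induction hypothesis with $\mu=|k|^2$ and the Cauchy--Schwarz inequality in $k$ give $\mathcal D_n(\chi_l\psi,\psi')\to0$.

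\medskip\noindent\emph{Step 2: reduction to the channels.} In the rest of the proof the constants in $O(\cdot)$ do not depend on $M$, and $n$ is so large that $\eps_n,\eps_n'\le e^{-3M}$. Test the two equations with $\chi\psi'$ and $\chi\psi$. By \eqref{sep},
\begin{equation}\label{green}
\mathcal D_n(\chi\psi,\psi')=\langle\chi\psi',f\rangle-\langle\chi\psi,f'\rangle-\int\dot\chi\,\mathcal W\,dt,\qquad \mathcal W=\langle u',\dot u\rangle-\langle u,\dot u'\rangle .
\end{equation}
Since $d\le e^{-M}$ on the support of $\chi$, Lemma \ref{unif} shows that the first two terms are $O(e^{-\alpha M})$.

Decompose $u$ and $u'$ as in Step 3 of the proof of Proposition \ref{layer}, with the sources $f-W_n\psi$ and $f'-W_n'\psi'$. By orthogonality,
\[
\mathcal W=\mathcal W^\perp+\sum_i(\xi_i'\dot\xi_i-\xi_i\dot\xi_i'),
\]
where $\mathcal W^\perp$ is formed with $u^\perp$ and $u'^\perp$. Lemma \ref{unif} gives $\sum_\delta\{f-W_n\psi\}_\delta\lesssim1$. So the right side of \eqref{perp} with $k=1$ is bounded, for both functions.

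We estimate $\int_{I_j}|\mathcal W^\perp|$ layer by layer. In the layer $d/R\sim\theta$, the undifferentiated factor is at most $C\theta$ times the supremum in \eqref{perp}, and the differentiated factor is controlled by \eqref{cacc}. Summing over $\theta$, and then over $j$ by Cauchy--Schwarz, we obtain $\int|\mathcal W^\perp|\,dt\lesssim1$. Hence $\mathcal W^\perp$ contributes $O(1/M)$ to \eqref{green}.

The amplitudes solve $-\ddot\xi_i-s_i^2\xi_i=\gamma_i$. By \eqref{gam} and Lemma \ref{unif}, for $j\le0$,
\[
\|\gamma_i\|_{L^1(I_j)}\lesssim2^{j\alpha}+\min\{2^j/\eps_n,\eps_n/2^j\}^\alpha .
\]
Therefore $\xi_i$ and $\dot\xi_i$ are uniformly bounded, and there are uniformly bounded numbers $A_{i,\pm}$ such that
\begin{equation}\label{osc}
\xi_i(t)=A_{i,+}e^{is_it}+A_{i,-}e^{-is_it}+O(e^{-\alpha M})\qquad\text{for }\ln\eps_n+M\le t\le-M .
\end{equation}
The formula may be differentiated once. The same holds for $\xi_i'$, with $\eps_n'$ and $A_{i,\pm}'$. We conclude that
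\begin{equation}\label{symp}
\mathcal D_n(\chi\psi,\psi')=Q(A,A')+O(1/M),\qquad Q(A,A')=\sum_i2is_i\big(A_{i,+}A_{i,-}'-A_{i,-}A_{i,+}'\big).
\end{equation}

\medskip\noindent\emph{Step 3: case (i).} By symmetry we may assume $\lambda=\eps_n/\eps_n'\ge1$. Define $\tilde\psi$ by $\tilde u(t)=u'(t-\ln\lambda)$. Then $L_n\tilde\psi=\tilde f$, with $\|d^{1-\alpha}\tilde f\|=\lambda^{-\alpha}\|d^{1-\alpha}f'\|$. The other bounds used in Step 2 carry over to $\tilde u$ by translation in $t$.

If $-2M\le t\le-M$, then $\ln\eps_n'+M\le t-\ln\lambda\le-M$. So \eqref{osc} holds for $\tilde u$ on the support of $\dot\chi$, with $\tilde A_{i,\pm}=\lambda^{\mp is_i}A_{i,\pm}'$. We repeat Step 2 for $\psi$ and $\tilde\psi$. They solve equations with the \emph{same} potential, so the left side of \eqref{green} is zero. Hence $Q(A,\tilde A)=O(1/M)$. Since $\lambda^{is_i}\to1$, we obtain $Q(A,A')=O(1/M)+o(1)$.

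\medskip\noindent\emph{Step 4: case (ii).} If $a$ has no channels, then $Q=0$. Otherwise $a$ consists of one triple $T$ and single particles, and $W_n$ is radial. The solution $y$ of \eqref{ode3} with $s=s_i$ is holomorphic for $|\Im t|<\eta_0$. By the Volterra equations at $\pm\infty$, its asymptotics hold in this strip. Thus $y_n(t)=y(t+i\eta-\ln\eps_n)$ is bounded in $C^1$ and decays at $-\infty$.

The function $y_n$ solves $-\ddot y_n+(R^2W_n-s_i^2)y_n=0$. The amplitude $\xi_i$ solves the same equation with a source coming from $f$ alone. This source has $L^1$ norm $O(e^{-\alpha M})$ on $t\le-M$. So the Wronskian of $\xi_i$ and $y_n$ is $O(e^{-\alpha M})$ there.

On $[-2M,-M]$ we have $y_n=\cos(s_it+\beta_n)+o(1)$ in $C^1$, where $\beta_n=\varphi_{T,s_i}-s_i\ln\eps_n+is_i\eta$. Hence $(A_{i,+},A_{i,-})$ is a bounded multiple of $(e^{i\beta_n},e^{-i\beta_n})$, up to $O(e^{-\alpha M})+o(1)$. The same holds for $A'$, and $\beta_n-\beta_n'\to0$ modulo $\pi$. Again $Q(A,A')=O(1/M)+o(1)$.

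\medskip
In both cases $\limsup_n|\mathcal D_n(\psi,\psi')|\lesssim1/M$, and $M$ is arbitrary.
\end{proof}

\subsection{Convergence of the Hamiltonians}

On the full space $X$, the form $q+W_\eps$ on $\E\cap L^2$ is closed and sectorial. It defines an m-sectorial operator $L_\eps$, whose numerical range lies in $\{\Im\zeta\le0\}$. So $\|(L_\eps-\zeta)^{-1}\|\le1/\Im\zeta$ for $\Im\zeta>0$.

\begin{proposition}[Limit with a complex cutoff]\label{cplx}
Let $\Im\zeta>0$. For matched sequences, $(L_n-\zeta)^{-1}-(L_n'-\zeta)^{-1}\to0$ strongly. For each $\phi\in L^2$ the sequence $(L_n-\zeta)^{-1}\phi$ is precompact.
\end{proposition}

\begin{proof}
Let $\psi_n=(L_n-\zeta)^{-1}\phi$ and $\psi_n'=(L_n'-\zeta)^{-1}\phi'$. The constants may depend on $\zeta,\phi,\phi'$. The Caccioppoli inequality gives $\|\one_{d\ge1}D\psi_n\|\lesssim1$. Let $\Theta$ be the flat function of Lemma \ref{local}, equal to one for $d\le1$ and to zero for $d\ge5$. Then $L_n\Theta\psi_n$ is bounded in $L^2$. By Lemma \ref{unif},
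\[
[\psi_n]_\delta+\|\one_\delta D\psi_n\|\lesssim1\qquad(\delta\le1).
\]
The same holds for $\psi_n'$. Consequently
\begin{equation}\label{flux}
\int\big(|\psi_n|+|\psi_n'|\big)\big(|D\psi_n|+|D\psi_n'|\big)\lesssim1 .
\end{equation}
Let $\chi_K=\chi(R/K)$, with $\chi$ smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Test the equation with $\chi_K^2\bar\psi_n$ and take the imaginary part. By \eqref{leib}, \eqref{flux} and $\Im W_n\le0$,
\[
\Im\zeta\,\|\chi_K\psi_n\|^2\le\|\chi_K\phi\|\,\|\chi_K\psi_n\|+C/K .
\]
So no mass escapes to infinity. Also $\|\one_{d\le\delta}\psi_n\|\lesssim\delta$. Local compactness in $\Omega$ now shows that $(\psi_n)$ is precompact, and so is $(\psi_n')$.

Since the forms are symmetric as bilinear forms,
\[
\big\langle\phi',\big((L_n-\zeta)^{-1}-(L_n'-\zeta)^{-1}\big)\phi\big\rangle=-\mathcal D_n(\psi_n,\psi_n') .
\]
For fixed $K$, Proposition \ref{comp} applies to $(1-\chi_K)\psi_n$ and $(1-\chi_{2K})\psi_n'$. It gives $\mathcal D_n((1-\chi_K)\psi_n,\psi_n')\to0$. By \eqref{leib} and \eqref{flux},
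\[
\mathcal D_n(\chi_K\psi_n,\psi_n')=\langle\chi_K\psi_n',\phi\rangle-\langle\chi_K\psi_n,\phi'\rangle+O(1/K),
\]
which tends to zero as $K\to\infty$, uniformly in $n$. Thus the difference of the resolvents tends to zero weakly. By precompactness it tends to zero strongly.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The set $\Sigma$ is finite by Proposition \ref{layer}. Take a sequence as in Theorem \ref{thm1}(b) or Theorem \ref{thm2}. Any two of its subsequences are matched. By Proposition \ref{cplx}, $(L_n-\zeta)^{-1}$ converges strongly to an operator $G(\zeta)$, which satisfies the resolvent identity. The limit depends only on the regulator and $\omega$ in the first case. In the second case it depends only on $\eta$ and the limiting three-body parameters.

For real $\vartheta$, the operator $U(\vartheta)H_\eps U(\vartheta)^{-1}$ has the form
\[
e^{-2\vartheta}\Big(q+\sum_CR_C^{-2}v_C(e^\vartheta R_C/\eps)\Big).
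\]
The bracket is a holomorphic family of closed sectorial forms on $\E\cap L^2$ for $|\Im\vartheta|<\eta_0$. Let $U=U(i\eta)$, a positive injective self-adjoint operator. We claim that
\begin{equation}\label{abc}
U(H_\eps-z)^{-1}\phi=e^{2i\eta}(L_\eps-e^{2i\eta}z)^{-1}U\phi\qquad\text{for }\phi\in D(U),\quad 0<\arg z<\pi-2\eta .
\end{equation}
This is the usual argument of \cite{AC,BC}. For entire vectors of the dilation group, and large $z$ with $\arg z$ near $\pi-3\eta$, the identity between matrix elements follows by analytic continuation in $\vartheta$. It extends to the whole sector by analyticity in $z$. Entire vectors form a core for $U$, and \eqref{abc} follows.

By \eqref{abc}, the matrix elements of $(H_{\eps_n}-z)^{-1}$ between entire vectors converge in the sector. Moreover $\|(H_\eps-z)^{-1}\|\le1/\Im z$. By density and Vitali's theorem, $(H_{\eps_n}-z)^{-1}$ converges weakly for all $\Im z>0$. Its limit $\mathcal R(z)$ is holomorphic, is determined by $G$, and satisfies $\|\mathcal R(z)\|\le1/\Im z$.

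The graph of $U$ is weakly closed. Hence $\mathcal R(z)$ maps $D(U)$ into itself, and $U\mathcal R(z)\phi=e^{2i\eta}G(e^{2i\eta}z)U\phi$ in the sector. Since $U$ is injective, $\mathcal R$ inherits the resolvent identity from $G$. The identity extends to all vectors and all $\Im z>0$ by continuity and analyticity.

For $\phi\in D(H_{\min})$ we have $H_\eps\phi\to H_{\min}\phi$. Therefore $\mathcal R(z)(H_{\min}-z)\phi=\phi$. It follows that $-iy\mathcal R(iy)\to1$ strongly as $y\to+\infty$. So $\mathcal R(z)$ is the resolvent of a densely defined extension $H_\omega$ of $H_{\min}$. The Hille--Yosida theorem gives (a).

For $\phi\in D(H_{\min})$, the functions $t\mapsto\langle\phi',e^{-itH_{\eps_n}}\phi\rangle$ are uniformly bounded and uniformly Lipschitz. Their Laplace transforms converge to that of $\langle\phi',e^{-itH_\omega}\phi\rangle$. Hence they converge locally uniformly. By density this proves (b) and Theorem \ref{thm2}.

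Finally, every $\omega\in\mathbb T$ is a limit of $\omega(\eps_n)$ for some $\eps_n\to0$. Continuity in (c) follows from (b) by a diagonal argument. Covariance follows from $U(\vartheta)H_\eps U(\vartheta)^{-1}=e^{-2\vartheta}H_{\eps e^{-\vartheta}}$.
\end{proof}

\subsection{Bosons and a heavy impurity}

\begin{proof}[Proof of Theorem \ref{thm3}]
Label the impurity by $0$. A singular decomposition has one nontrivial cluster, made of the impurity and $k\ge2$ bosons. Put $\mathbf y_i=\mathbf x_i-\mathbf x_0$, $r_i=|\mathbf y_i|$ and $\nu=1/(m+1)$. Up to a constant factor the kinetic energy is
\[
-\sum_i\Delta_i-2\nu\sum_{i<j}\nabla_i\cdot\nabla_j .
\]
We fix $k$ and take $\nu$ small. Constants may depend on $k$ but not on $\nu$. The mass metric is then comparable with the Euclidean one, and $d$ is comparable with $\min_{i<j}\rho_{ij}$, where $\rho_{ij}^2=r_i^2+r_j^2$. Put
\[
w=\prod_i r_i^{-1},\qquad g=\psi/w,\qquad E(\psi)=\int w^2\sum_i|\nabla_ig|^2 .
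\]
In polar coordinates $\mathbf y_i=r_i\omega_i$, the measure $w^2\,d\mathbf y$ is $\prod_idr_i\,d\omega_i$.

\medskip\noindent\emph{Step 1: a lower bound.} For a fixed vector $\mathbf A$ we have $\omega\cdot\mathbf A=-\frac12\Delta_{S^2}(\omega\cdot\mathbf A)$. Integrating by parts,
\begin{equation}\label{pw}
\Big|\int_{S^2}(\omega_i\cdot\mathbf A)|g|^2d\omega_i\Big|\le|\mathbf A|\,r_i\int_{S^2}|g||\nabla_ig|\,d\omega_i .
\end{equation}
Let $\psi\in\E$ have compact support in $\Omega$. Near $r_i=0$ the weight in \eqref{qpi} is $1/r_i$, and $r_iw$ is smooth and independent of $\mathbf y_i$. We integrate by parts on $\{r_i>\delta\}$. The boundary term has the form of the left side of \eqref{pw}, so it vanishes along a sequence $\delta\to0$. We obtain
\[
q[\psi]=\int w^2\Big(\sum_i|\nabla_ig|^2+2\nu\Re\sum_{i<j}\nabla_i\bar g\cdot\nabla_jg\Big)-2\nu\sum_{i<j}\mathrm{p.v.}\!\int\frac{\omega_i\cdot\omega_j}{r_ir_j}\,w^2|g|^2 .
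\]
The first integral is at least $(1-\nu)E$. In the second we apply \eqref{pw} in the variable with the smaller radius. Each term is then at most $C\|\psi/\rho_{ij}\|E^{1/2}$. By density, for all $\psi\in\E$,
\begin{equation}\label{low}
q[\psi]\ge\tfrac12E(\psi)-C\nu^2\|\psi/d\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: $k=2$.} On $S$ the weight $w^2$ satisfies a Poincar\'e inequality, uniformly in $\nu$. Indeed, after radial projection to $\{\rho_{12}=1\}$ the measure is comparable with the product measure on $[0,\pi/2]\times S^2\times S^2$, and the gradient dominates the product gradient.

Let $e$ be a normalized channel. Apply \eqref{low} to $u=h(t)e$, with $\|h\|=1$ and $\|\dot h\|\to0$. We get $\int_Sw^2|\nabla_S(e/w)|^2\lesssim\nu^2$. So $e$ is within $O(\nu)$ of a multiple of $w$ in $L^2(S)$. By orthogonality there is at most one channel, up to a factor.

One Efimov channel is classical \cite{E}. With $\sin\phi_i=r_i/R$ and $\sin\phi=\nu$, it is
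\[
e_0\propto\sum_{i=1,2}\frac{\sinh s(\pi/2-\phi_i)}{\sin2\phi_i},\qquad\text{where}\quad s\cosh\frac{\pi s}2=\frac{2\sinh s\phi}{\sin2\phi}.
\]
Each summand solves $\Lambda e=-s^2e$ off its plane, and the equation for $s$ is condition \eqref{bc}. It has a positive root because $2\phi>\sin2\phi$. Hence the triple has exactly one channel, and it is not at threshold.

\medskip\noindent\emph{Step 3: $k\ge3$.} Suppose that $e$ is a normalized channel, with $\lambda=-\tau^2$. Then $\Psi=R^{1-n_a/2+i\tau}e$ solves $H\Psi=0$. Let $T=\{0,1,2\}$. The variables
\[
\mathbf z_l=\mathbf y_l-\frac\nu{1+\nu}(\mathbf y_1+\mathbf y_2),\qquad l\ge3,
\]
are coordinates orthogonal to $x^T$. By a \emph{fiber} we mean a five-sphere on which $R_T$ and $\mathbf z$ are fixed. On the set
\[
\mathcal G=\{|\mathbf z_l|>\sqrt\nu\,R_T\ \text{ for all }l\ge3\}
\]
we have $r_l=|\mathbf z_l|(1+O(\sqrt\nu))$. So only the pairs in $T$ interact in $\mathcal G$.

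Let $f(t,\mathbf z)$ be $R_T^2$ times the component of $\Psi$ along $e_0$ on the fiber, where now $t=\ln R_T$. In $\mathcal G$ it solves $-\ddot f-s^2f-e^{2t}\Delta_{\mathbf z}f=0$. Since $\Psi/d$ is locally square integrable, $f$ is square integrable near $t=-\infty$, locally in $\mathbf z$. By Lemma \ref{holm}, $f$ vanishes near $t=-\infty$. Being real analytic, it vanishes in all of $\mathcal G$.

Now let $\psi=R^{1-n_a/2}h(\ln R)e$, with $h\in C_0^\infty(\R)$ and $\|h\|=1$. Since $R$ is constant on fibers, $\psi$ is orthogonal to $e_0$ on every fiber in $\mathcal G$. On such a fiber $w$ equals a constant times $(r_1r_2)^{-1}(1+O(\sqrt\nu))$. By Step 2, the mean of $g$ with weight $(r_1r_2)^{-2}$ is therefore at most $C\sqrt\nu$ times its quadratic mean. The Poincar\'e inequality on the fibers gives
\[
\int_{\mathcal G}|\psi|^2/\rho_{12}^2\lesssim E(\psi).
\]
Outside $\mathcal G$ we have $r_l\le C\sqrt\nu\,\rho_{12}$ for some $l\ge3$. With all variables except $r_l$ fixed, the one-dimensional Sobolev inequality gives
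\[
\int_0^{C\sqrt\nu\rho_{12}}|g|^2dr_l\lesssim\sqrt\nu\int_0^{\rho_{12}}\big(|g|^2+\rho_{12}^2|\partial_{r_l}g|^2\big)dr_l .
\]
Hence $\|\psi/\rho_{12}\|^2\lesssim E(\psi)+\sqrt\nu\,\|\psi/\rho_{12}\|^2$. For small $\nu$, symmetry gives $\|\psi/d\|^2\lesssim E(\psi)$. Then \eqref{low} yields
\[
\|\dot h\|^2-\tau^2=q[\psi]\ge c\|\psi/d\|^2\ge c\|\psi/R\|^2=c
\]
with $c>0$ independent of $h$. Letting $\|\dot h\|\to0$ we reach a contradiction.

Thus, for $\nu$ small enough in terms of $N$, only the triples have channels, and $\Sigma=\{s\}$. The three-body parameter is constant along $\eps_n=\eps_0e^{-n\pi/s}$. The remaining assertions follow from Theorem \ref{thm2} and the scaling of $H_\eps$.
\end{proof}

\appendix

\section{Local Properties of the Quadratic Form}

This appendix collects the elementary facts about $q$ that were used above.

\begin{lemma}[Properties of $q$]\label{local}
Let $a$ be singular.
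\begin{enumerate}
\item[(a)] There is a unique bounded form $q$ on $\E$ that agrees locally in $\Omega$ with the forms \eqref{qpi}. It satisfies \eqref{garding} and \eqref{sep}. Functions with compact support in $\Omega$ are dense in $\E$.
\item[(b)] For real, bounded, locally Lipschitz $\chi$ with $|\nabla\chi|\lesssim1/d$,
\begin{gather}
\Re q(\chi^2\bar\psi,\psi)=q[\chi\psi]-\||\nabla\chi|\psi\|^2,\label{ims}\\
q(\phi,\chi\psi)-q(\chi\phi,\psi)=\int\nabla\chi\cdot(\psi D\phi-\phi D\psi).\label{leib}
\end{gather}
Inequality \eqref{cacc} and its localized versions hold.
\item[(c)] A family with $\psi$ and $D\psi$ bounded in $L^2_\loc(\Omega)$ is precompact in $L^2_\loc(\Omega)$.
\item[(d)] If $\chi$ is flat, then $|[H,\chi]\psi|\le2|\nabla\chi||D\psi|+C\|\nabla^2\chi\|_\infty|\psi|$, and $[H,\chi]\psi$ vanishes outside the support of $\nabla\chi$.
\item[(e)] There is a flat, permutation invariant function $\Theta$ with $\Theta=1$ for $d\le1$ and $\Theta=0$ for $d\ge5$.
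\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a Whitney cover of $\Omega$ by balls of radius $c_0d/8$, with $d$ evaluated at the center; we may assume $c_0\le1$. For the $j$-th ball let $\pi_j$ be the set of pairs with $r_p<c_0d/2$ at the center. These pairs are disjoint, and all other pairs have $r_p\gtrsim d$ in the ball. Thus
\[
w_{\pi_j}\nabla(\psi/w_{\pi_j})=D\psi+O(|\psi|/d)
\]
in the ball. Choose a subordinate partition with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\lesssim d^{-2}$, and set
\[
q(\phi,\psi)=\sum_jq_{\pi_j}(\chi_j\phi,\chi_j\psi)-\int\sum_j|\nabla\chi_j|^2\phi\psi .
\]
The function $1/r_p$ is harmonic and does not depend on the internal variables of pairs disjoint from $p$. Hence adding such a pair $p$ to $\pi$ does not change $q_\pi$ on functions supported away from $\{r_p=0\}$. So the local forms agree on overlaps. Each of them satisfies \eqref{ims} and \eqref{leib}, by the product rule. It follows that $q$ agrees locally with them, and \eqref{garding} is immediate.

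Density follows from Lipschitz cutoffs in $d$ and $R$, and it implies uniqueness. For \eqref{sep}, replace $w_\pi$ locally by $\tilde w=R^{|\pi|}w_\pi$. This function is homogeneous of degree zero, and $\Delta\tilde w/\tilde w$ is a constant times $R^{-2}$. So the form separates in polar coordinates as the free one does.

(b) The identities hold locally, hence globally. For \eqref{cacc}, test the equation with $\chi^2\bar\psi$, where $\chi$ is a Lipschitz cutoff to the layer, and use \eqref{ims} and \eqref{garding}.

(c) Use polar coordinates $(r_p,\omega_p)$ for each $p\in\pi$. Then $w_\pi^2dx$ is the product of the measures $dr_p\,d\omega_p$ and Lebesgue measure in the other variables. The function $\psi/w_\pi$ is locally bounded in $H^1$ of this product, and Rellich's theorem applies.

(d) Integrate by parts in \eqref{leib}. No boundary term arises, because $\nabla_{x^p}\chi=O(r_p)$. We get
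\[
[H,\chi]\psi=-2\nabla\chi\cdot D\psi-(\Delta\chi)\psi+2\psi\sum_{p:\,r_p<c_0d}\nabla\chi\cdot\nabla\ln r_p ,
\]
and $|\nabla\chi\cdot\nabla\ln r_p|\le\|\nabla^2\chi\|_\infty$.

(e) A radial mollification of $\one_{d\le3}$ gives a smooth $\Theta_0$ equal to one for $d\le2$ and to zero for $d\ge4$. Let $\Phi_p(x)=x-\chi(r_p/c)x^p$, where $0\le\chi\le1$ is smooth, $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. Let $\Theta$ be the composition of $\Theta_0$ with all the $\Phi_p$. For small $c$, the only maps acting nontrivially on a point with $d\ge1/2$ belong to disjoint pairs, and these maps commute. So $\Theta$ does not depend on the order of composition, and it does not depend on $x^p$ near $\{r_p=0\}$.
\end{proof}

\section{A Uniqueness Lemma}

The following lemma is a version of Holmgren's theorem for a singular boundary.

\begin{lemma}[Vanishing Efimov amplitude]\label{holm}
Let $s>0$ and let $O\subset\R^k$ be open. Let $f\in L^2((-\infty,t_0)\times O)$ solve $-\ddot f-s^2f-e^{2t}\Delta_zf=0$. Then every $z_0\in O$ has a neighborhood $O'$ such that $f=0$ on $(-\infty,t_1)\times O'$ for some $t_1$.
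\end{lemma}

\begin{proof}
By ellipticity $f$ is smooth. Choose $\rho>0$ and $\chi\in C_0^\infty(O)$ with $\chi=1$ for $|z-z_0|\le3\rho$. For $|z_1-z_0|<\rho$ and $L\ge1$ let $G(z)=L^{k/2}e^{-L|z-z_1|^2}$, and put
\[
c_n(t)=\int f\,\chi\,\Delta^nG\,dz,\qquad g_n(t)=\int f\,[\Delta,\chi]\Delta^nG\,dz .
\]
Then $-\ddot c_n-s^2c_n=e^{2t}(c_{n+1}+g_n)$. Since $c_n\in L^2(-\infty,t_0)$, we have $c_n=\mathcal V(c_{n+1}+g_n)$, where
\[
\mathcal Vc(t)=-\int_{-\infty}^t\frac{\sin s(t-t')}s\,e^{2t'}c(t')\,dt' .
\]
From $|\sin sx|\le s|x|$ we get, by induction,
\[
|\mathcal V^nc(t)|\le C\,e^{2nt}\,4^{-n}(n!)^{-2}\,\|c\|_{L^2}.
\]
On the support of $\nabla\chi$ we have $|z-z_1|\ge2\rho$. Cauchy's estimates for the entire function $G$, on polydiscs of radius $\rho/(2\sqrt k)$, give
\[
\|g_n\|_{L^2}\le C^{n+1}(2n+1)!\,L^{k/2}e^{-L\rho^2},\qquad \|c_n\|_{L^2}\le C_L\,C^n(2n)!,
\]
with $C$ independent of $L$, $n$ and $z_1$. Recall that $(2n)!\le4^n(n!)^2$. Hence there is $t_1$, independent of $L$ and $z_1$, such that for $t<t_1$
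\[
c_0(t)=\sum_{n\ge0}\mathcal V^{n+1}g_n(t)=O\big(L^{k/2}e^{-L\rho^2}\big).
\]
As $L\to\infty$, $c_0(t)\to\pi^{k/2}f(t,z_1)$. So $f(t,z_1)=0$.
\end{proof}

\end{document}
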